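# Exact roton thresholds for hard-sphere Bose gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that the spectrum of hard-sphere bosons acquires an inflection point and then a roton minimum as the gas parameter grows. We prove that this happens in the limit of large dimension $d$, taken after the thermodynamic limit. We obtain the ground-state response to a weak density probe at every imaginary frequency, and it consists of one undamped mode. In terms of the scaled gas parameter $\lambda$, the inflection appears exactly at $\lambda=1/2$ and the roton at $\lambda=\varphi^2e^{\varphi}\approx13.20$, where $\varphi$ is the golden ratio. In three dimensions we prove that the Bijl–Feynman spectrum of every hard-core fluid, at any temperature, has a roton minimum once the packing fraction exceeds $2/5$.

---

The dispersion of superfluid helium rises from the phonon region to a maximum and then dips to the roton minimum. Whether impenetrability alone produces this shape is an old question. The usual diagnostic is the Bijl–Feynman energy $\varepsilon(k)$ [1], obtained from the static structure factor through

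$$\varepsilon\,\tanh\frac{\varepsilon}{2k_BT}=\frac{\hbar^2k^2}{2m\,S(k)}. \tag{1}$$

At $T=0$ it is only an upper bound on the lowest excitation energy.

For spheres of diameter $a$ and density $n$, the interaction is measured by $\gamma=na^3$. Cormack, Schumayer and Hutchinson [2] evaluated (1) by path-integral Monte Carlo. They found an inflection point near $\gamma=0.014$ and a roton near $\gamma=0.2$. Later ground-state simulations found the roton in (1) [3] and in the numerically continued dynamic structure factor [4]. Brueckner and Sawada had obtained it from an approximate resummation [5].

Existing rigorous results concern other regimes. Bogoliubov's spectrum [6] has been derived in finite volume for mean-field [7] and Gross–Pitaevskii [8] scalings. Recent theorems on the energy [9] and condensation [10] of hard spheres require small $\gamma$, far below the roton regime. To our knowledge, no roton has been proved to exist for hard spheres in more than one dimension, and no threshold has been determined exactly.

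Here we solve the problem in large dimension, a limit already used for classical hard spheres [11] and their quantum glass transition [12]. Let $\Omega_d$ be the volume of the unit ball, and put $\lambda=d\,\Omega_d\,na^d$. We prove that the density response has a single pole, at

$$\omega_q=\sqrt{q^4+4\lambda q^2e^{-q^2/2}},\qquad q=ka/\sqrt d, \tag{2}$$

in units of $d\hbar^2/2ma^2$. This determines both thresholds, without a single-mode assumption or numerical continuation. We also prove an explicit sufficient threshold for (1) in three dimensions.

*Theoretical model:* Set $\hbar^2/2m=a=1$. We place $N$ bosons in a periodic box of volume $V=L^d$, with $N/V\to n$ and $L$ a multiple of $2\pi/k$. The Hamiltonian is $H=-\sum_i\nabla_i^2$, and wave functions vanish whenever $|x_i-x_j|\le1$.

Let $z=\sqrt d\,x^{(1)}$ be the rescaled first coordinate. We apply the probe $u=h\cos qz\cos\nu t$ for one period $\Theta=2\pi/\nu$ of imaginary time, and define

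$$U=\mathcal T\exp\Big[-\int_0^\Theta\Big(\frac Hd+\sum_iu(z_i,t)\Big)dt\Big],\qquad \mathcal E(h)=-\frac{\ln\|U\|}{N\Theta}.$$

Thus $\mathcal E(0)$ is the ground-state energy per particle in units of $d$. In a finite box, perturbation theory gives

$$\mathcal E(h)=\mathcal E(0)-\frac{h^2}{8}\chi(q,\nu)+\dots,\qquad \chi(q,\nu)=\int\frac{2\omega\,S(q,\omega)}{\omega^2+\nu^2}\,d\omega, \tag{3}$$

where $S(q,\omega)$ is the dynamic structure factor. We define the bulk response by (3), taking $L\to\infty$, then $d\to\infty$, then $h\to0$. The probe is therefore weak but macroscopic, as in simulations of static response [13].

Below, $o(1)$ refers to $L\to\infty$ followed by $d\to\infty$, and constants are independent of $L$ and $d$. An overbar denotes the average over the box, primes denote $\partial_z$, and $G(z)=e^{-z^2/2}/\sqrt{2\pi}$.

*Analytical details:* We need a lower and an upper bound on the energy. The first extends Dyson's radial inequality [14] to many neighbours. It then counts those neighbours by an entropy argument related to the pinning lemma [15].

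**Lemma 1.** *Let $\psi$ be a real, normalised, symmetric hard-sphere wave function with $\tau=d^{-1}\int|\nabla_1\psi|^2\le A$. Let $\mathbb E$ be the average with weight $\psi^2$, and put $c=\mathbb E\cos qz_1$. For smooth $g(z)$ of period $2\pi/q$,*

$$\tau\ge\lambda\big(1+2e^{-q^2/2}c^2\big)-\mathbb E\,[g''+g'^2]-o(1). \tag{4}$$

*The error is uniform in $\psi$, and in $g$ bounded in $C^2$.*

*Proof.* Put $M=\ln d$ and $J=\lceil M^2\rceil$, and define $b$ by $(N/V)\Omega_db^d=M$. Then $b^d\simeq Md/\lambda$ and $b-1=O(M/d)$. Let $D$ be the number of other particles within distance $b$ of $x_1$, and set $\Gamma=\mathbb E\min(J,D)/M$. It suffices to prove

$$\lambda\Gamma\le\tau+\mathbb E[g''+g'^2]+o(1), \tag{5}$$

$$\Gamma\ge1+2e^{-q^2/2}c^2-o(1). \tag{6}$$

*(i) Neighbours cost energy.* Write $\nabla^g\psi=\nabla_1\psi-\psi\nabla g$. Integration by parts gives $d^{-1}\int|\nabla^g\psi|^2=\tau+\mathbb E[g''+g'^2]$.

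Define radii by $r_0^d=M^4$ and $r_1^d=d^{2/3}$. Let $w(r)=1$ for $r\le r_0$ and $w(r)=M^{-3}$ beyond, so that $\int_1^\infty dr/(wr^{d-1})=(1+o(1))/d$.

Freeze $x_2,\dots,x_N$ and move $x_1$ along a ray from $x_j$. The function $e^{-g}\psi$ vanishes at $r=1$, and $g$ varies by $o(1)$ on $1\le r\le b$. On that interval the Cauchy–Schwarz inequality gives

$$\psi(r)^2\le\frac{1+o(1)}d\int_1^rw\,|\nabla^g\psi|^2s^{d-1}ds .$$

Let $E_j$ consist of the points within $b$ of $x_j$ that have $x_j$ among their $J$ nearest frozen particles and have none within $r_1$. Let $E_j^*$ be the union of the radial segments from the sphere $|x-x_j|=1$ to $E_j$. Integrating over rays,

$$\int_{E_j}\psi^2\,dx_1\le(1+o(1))\frac{M}{\lambda d}\int_{E_j^*}w\,|\nabla^g\psi|^2dx_1. \tag{7}$$

If $y\in E_j^*$, the triangle inequality shows that $x_j$ is also among the $J$ particles nearest to $y$. Hence almost every $y$ lies in at most $J$ of these sets.

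At most one of them has $w=1$ at $y$. To see this, suppose $y\in E_j^*$ is within $r_0$ of both $x_j$ and $x_l$. Choose $x=x_j+s(y-x_j)\in E_j$ with $1\le s\le b$. Since $|x_j-x_l|\ge1$,

$$|x-x_l|^2=s|y-x_l|^2+s(s-1)|y-x_j|^2-(s-1)|x_j-x_l|^2\le b^2r_0^2-b+1 .$$

This gives $|x-x_l|^d\le(1+o(1))b^{d/2}r_0^d<r_1^d$, contradicting $x\in E_j$. The total weight at $y$ is therefore at most $1+JM^{-3}=1+o(1)$.

Summing (7) proves (5), apart from configurations with a particle within $r_1$ of $x_1$. Repeat the ray estimate in the Voronoi cells, with $w=1$, $g=0$ and radius $r_1$. It bounds the probability of those configurations by $r_1^d\tau/(d-2)=O(d^{-1/3})$. Their contribution to $\Gamma$ is $o(1)$, so (5) holds. In particular, $\Gamma$ is bounded.

*(ii) Entropy.* Reveal the particles one at a time. Let $\rho_i$ be $V$ times the conditional density of $x_{i+1}$ given $x_1,\dots,x_i$. Let $\mathcal H_i$ be the differential entropy of $(x_1,\dots,x_i)$. By symmetry, $s_i=\mathcal H_{i+1}-\mathcal H_i$ is non-increasing.

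Tile the box with cubes of side $\ell\in[5/\sqrt d,\,6/\sqrt d]$. Since $\Omega_d\le(2\pi e/d)^{d/2}$, there are at most $N$ cubes for large $d$. Their occupation numbers $N_\alpha$ therefore have at most $e^{2N}$ joint values. Put

$$s_*=d\ln\ell-\mathbb E\sum_\alpha\frac{N_\alpha}N\ln\frac{N_\alpha}N .$$

Conditioning on the occupation numbers and using subadditivity gives $\mathcal H_i\le is_*+2N$.

In the other direction, the cube labels of all the particles have entropy at least

$$\mathbb E\ln\frac{N!}{\prod_\alpha N_\alpha!}\ge N(s_*-d\ln\ell)-N.$$

On a cube of side $\ell$ in any dimension, the logarithmic Sobolev inequality [16] states that

$$\int f^2\ln\frac{f^2}{\operatorname{mean}f^2}\le\frac{2\ell^2}{\pi^2}\int|\nabla f|^2 .$$

Given the labels, the positions thus have entropy at least $Nd\ln\ell-8AN$. Hence $\mathcal H_N\ge Ns_*-(1+8A)N$.

Fix $\delta>0$ and let $i_0=\lceil\delta N\rceil\le i\le(1-\delta)N$. Then

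$$\mathbb E\,\overline{\rho_i\ln(\rho_i/\rho_{i_0})}=s_{i_0}-s_i\le\frac{\mathcal H_{i_0}}{i_0}-\frac{\mathcal H_N-\mathcal H_i}{N-i}\le\frac{5+8A}\delta. \tag{8}$$

*(iii) Counting neighbours.* Let $\sigma$ be the uniform probability density on the ball of radius $b$, and define

$$f_i(x)=\frac1M\#\{j:\ i_0<j\le i,\ |x-x_j|\le b\},\qquad F_i=\frac1N\sum_{j=i_0}^{i-1}\sigma*\rho_j .$$

For fixed $x$, $f_i-F_i$ is a martingale, and both terms have increments in $[0,1/M]$. Fix $K$ and stop when $F_i$ first reaches $K$. Given $x_1,\dots,x_{i_0}$, the stopped martingale has variance at most $(K+1)/M$. Its modulus dominates

$$\xi_i=[\min(K,F_i)-\min(K,f_i)]_+,$$

so $\mathbb E\,\overline{\rho_{i_0}\xi_i}=o(1)$. Since $\xi_i\le K$, the entropy inequality and (8) give, for every fixed $y>0$,

$$y\,\mathbb E\,\overline{\rho_i\xi_i}\le C/\delta+\ln\mathbb E\,\overline{\rho_{i_0}e^{y\xi_i}}=C/\delta+o(1).$$

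Therefore $\mathbb E\,\overline{\rho_i\xi_i}=o(1)$, uniformly in $i$.

Given the number $D$ of neighbours of $x_{i+1}$, symmetry shows that $f_i(x_{i+1})$ has mean at most $iD/(NM)$. Once $M\ge K/\delta$, Jensen's inequality yields

$$\mathbb E\,\overline{\rho_i\min(K,F_i)}\le\mathbb E\min\Big(K,\frac{iD}{NM}\Big)+o(1)\le\frac iN\Gamma+o(1). \tag{9}$$

Define

$$R=\frac1N\sum_{i=0}^{N-1}\rho_i,\qquad R_1=\frac1N\sum_{i_0\le i\le(1-\delta)N}\rho_i\,\mathbf 1\{F_i\le K\}.$$

The diagonal terms in $\overline{R_1\,\sigma*R_1}$ total at most $1/M$. Summing (9) therefore gives

$$\mathbb E\,\overline{R_1\,\sigma*R_1}\le\Gamma+o(1),\qquad \mathbb E\,\overline{R-R_1}\le2\delta+C/K+o(1). \tag{10}$$

*(iv) Positivity.* Under $\sigma$, the density of $z$ is proportional to $(1-z^2/db^2)_+^{(d-1)/2}$, which tends to $G$ in $L^1$. By isotropy, $\hat\sigma(k)=e^{-k^2/2d}+o(1)$ uniformly in $k$. This error is harmless only for bounded densities, so we first remove high peaks.

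Use the norm $\|f\|^2=\mathbb E\,\overline{f^2}$. Convexity of the Fisher information gives $\|\nabla\sqrt R\|^2\le Ad$. Fix $B>1$, put $\zeta=\sqrt{R_1}\,\mathbf 1\{R_1>B\}$, and let $\Pi$ project onto $k^2\le\frac d2\ln B$. Then

$$\|\zeta\|^2\le\langle\zeta,\sqrt R\rangle\le\|\Pi\zeta\|+\sqrt{2A/\ln B}.$$

The support of $\zeta$ has mean volume fraction at most $1/B$. By (10) and Cauchy–Schwarz,

$$B^{-1/4}\|\Pi\zeta\|^2\le\langle\zeta,\sigma*\zeta\rangle+o(1)\le\sqrt{\Gamma/B}+o(1).$$

Hence $\|\zeta\|^2\le C/\sqrt{\ln B}+o(1)$.

Now $R_2=R_1-\zeta^2$ satisfies $0\le R_2\le\min(B,R_1)$. Apply Parseval's identity and keep only the zero mode and the two probe modes:

$$\Gamma\ge\big(\mathbb E\,\overline{R_2}\big)^2+2e^{-q^2/2}\big(\mathbb E\,\overline{R_2\cos qz}\big)^2-o(1).$$

We have $\overline R=1$ and $\mathbb E\,\overline{R\cos qz}=c$. The discarded mass $\mathbb E\,\overline{R-R_2}$ vanishes as $\delta\to0$ and $K,B\to\infty$. This proves (6). ∎

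The upper bound uses the hydrodynamic action of stochastic mechanics [17]. We realise it with paths that avoid one another, discarding a small fraction of the particles.

**Lemma 2.** *Let $\rho(z,t)>0$ and $v(z,t)$ be smooth, with the periods of the probe. Suppose $\overline\rho=1$ and $\partial_t\rho+(\rho v)'=0$. Then*

$$\mathcal E(h)\le\frac1\Theta\int_0^\Theta\overline{\Big(\frac{\rho v^2}4+\frac{\rho'^2}{4\rho}+u\rho+\lambda\rho\,G*\rho\Big)}\,dt+o(1). \tag{11}$$

*Proof.* Let $\mathbb P$ be the law of independent paths of the following kind. The coordinate $z$ diffuses with generator $\partial_z^2+(v+\rho'/\rho)\partial_z$ and has density $\rho$ at all times. The other $d'=d-1$ coordinates start uniformly and diffuse with generator $\nabla^2/d$.

With $\mathbb W$ the law of a free path started uniformly, define for one path

$$Y=\ln\frac{d\mathbb P}{d\mathbb W}-\frac12\ln\big[\rho(z(0),0)\,\rho(z(\Theta),0)\big]+\int_0^\Theta u\,dt .$$

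The Feynman–Kac formula, with the trial function $\prod_i\sqrt{\rho(z_i,0)/V}$, gives

$$\|U\|\ge\mathbb E_{\mathbb P}\big[e^{-\sum_{i=1}^NY_i};\ \text{no collision}\big]. \tag{12}$$

The variable $Y$ depends only on the $z$-path. It has finite variance, and its law is independent of $d$ and $L$. By Girsanov's formula, $\mathbb EY$ is the time integral of the first three terms in (11). The cross term is $\frac12\partial_t\overline{\rho\ln\rho}$ and integrates to zero.

*(i) Collision probabilities.* Consider two paths during $[t,t+\Delta]$, with $d^{-1}\ll\Delta\ll1$. Let $y$ be their $z$-separation at time $t$. Its subsequent change is bounded by a variable $X$, equal to $C\Delta$ plus a Brownian maximum, which is independent of $y$.

The transverse offsets that lead to a collision lie in a Wiener sausage $W$, the set swept out by a ball following the relative path. Its radius $r$ obeys $r^2=[1-(|y|-X)_+^2/d]_+$.

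For Brownian motion with generator $\kappa\nabla^2$, Spitzer's identity [18] gives

$$\mathbb E|W|\le\kappa\Delta\int|\nabla\phi|^2+\int\phi^2,\qquad\phi(x)=\min\{1,(r/|x|)^{d'-2}\}.$$

Here $\kappa=2/d$, so for fixed $r$ and large $d$,

$$\mathbb E|W|\le\Omega_{d'}r^{d-3}(2d\Delta+3).$$

Use $r^{d-3}\le\exp[-\frac{d-3}{2d}(|y|-X)_+^2]$ and $\Omega_{d'}/\Omega_d\simeq\sqrt{d/2\pi}$, and integrate over the offsets. The collision probability $p$ then satisfies

$$Np\le2\lambda\Delta\big(\overline{\rho\,G*\rho}+o(1)\big). \tag{13}$$

Applying the Markov property at the earlier of two hitting times gives $\mathbb E|W|^2\le2(\mathbb E|W|)^2$. Let $p_1$ be the collision probability given the first path. Minkowski's inequality in the $y$-integral shows that

$$\mathbb E\,p_1^2\le C\Delta^2/N^2. \tag{14}$$

Now divide the period into equal slabs of length $\Delta\asymp d^{-1/4}$. The *skeleton* of a path is its whole $z$-path together with its unwrapped transverse positions at the slab ends. Let $\pi_{12}$ be the collision probability in one slab, given the skeleton of path 1 and all of path 2. We claim that

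$$N\,\mathbb E\,\pi_{12}^2=O(d^{-1/2}). \tag{15}$$

The expectation is the probability that two copies of path 1, with independent Brownian bridges, both hit path 2. Hits on different periodic images are negligible as $L\to\infty$. By (13), hits by the first copy within time $d^{-1/2}$ of a slab end contribute $O(d^{-1/2}/N)$.

The remainder is at most $(C/V)\,\mathbb E|W\cap\widetilde W|$. These are unit-radius sausages of the two relative paths, with the slab ends omitted from $W$. Cut both into pieces of duration at most $d^{-3}$.

Take one piece of each. Let $Z$ be the difference of their starting points and $\xi$ the larger of their oscillations. Each piece lies in a ball of radius $1+\xi$, so their intersection has volume at most

$$\Omega_{d'}\exp\big[d'(\xi+\xi^2/2)-d'|Z|^2/8\big].$$

Since $\xi$ is of order $d^{-3/2}$ with Gaussian tails, $\mathbb E\,e^{d'(2\xi+\xi^2)}\le C$. Given everything except the first bridge, $Z$ is Gaussian with variance at least $d^{-3/2}$ per coordinate. Hence

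$$\mathbb E\,e^{-d'|Z|^2/4}\le\big(1+\tfrac12d'd^{-3/2}\big)^{-d'/2}\le e^{-\sqrt d/5}.$$

Cauchy–Schwarz and a sum over the $O(d^6)$ pairs of pieces prove (15).

*(ii) Avoiding collisions.* Fix a small $\delta>0$ and put $N'=\lceil(1+\delta)N\rceil$. We construct a law $\mathbb Q$ for $N'$ paths. First draw independent skeletons. Then, in each slab, draw the bridges in order.

Let $\pi_i$ be the probability that a free bridge for particle $i$ hits an earlier one. If $\pi_i\le\delta$, draw it conditioned on avoiding them. Otherwise draw it freely and mark the particle as discarded. Particles that are never discarded do not collide with each other.

Each bridge has conditional density at most $(1-\delta)^{-1}$ relative to its free law, and $\pi_i\le\sum_{j<i}\pi_{ij}$. By (13), the relative entropy satisfies

$$\mathcal D(\mathbb Q\|\mathbb P)\le\frac1{1-\delta}\sum_{\text{slabs},\,i}\mathbb E_{\mathbb Q}\pi_i\le(1+C\delta)N\lambda\int_0^\Theta\overline{\rho\,G*\rho}\,dt+o(N). \tag{16}$$

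By (14) and (15), $\mathbb E_{\mathbb Q}\pi_i^2\le C(\Delta^2+d^{-1/2})$. Summing over slabs, each particle is discarded with probability $O(\delta^{-2}d^{-1/4})$.

Let $\mathcal G$ be the event that some $N$ of the paths have no collision and satisfy $\sum Y_i\le N(\mathbb EY+C\sqrt\delta)$. The $Y_i$ remain independent under $\mathbb Q$. The law of large numbers for $Y$ and $Y^2$, with Cauchy–Schwarz for the omitted terms, gives $\mathbb Q(\mathcal G)=1-o(1)$.

The entropy inequality and a union bound using (12) give, respectively,

$$-\ln\mathbb P(\mathcal G)\le\frac{\mathcal D(\mathbb Q\|\mathbb P)+\ln2}{\mathbb Q(\mathcal G)},\qquad \mathbb P(\mathcal G)\le\binom{N'}Ne^{N(\mathbb EY+C\sqrt\delta)}\|U\|.$$

Insert (16) and let $\delta\to0$ to obtain (11). ∎

*Analysis:* The two bounds agree through second order in the probe, which gives our main result.

**Theorem 1.** *Fix $\lambda,q,\nu>0$. For all sufficiently small $|h|$,*

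$$\limsup_{d\to\infty}\,\limsup_{L\to\infty}\Big|\mathcal E(h)-\lambda+\frac{h^2}8\,\frac{2q^2}{\omega_q^2+\nu^2}\Big|\le C|h|^3, \tag{17}$$

*with $\omega_q$ given by (2).*

*Proof.* Write $\chi=2q^2/(\omega_q^2+\nu^2)$. In Lemma 2 take

$$\rho=1+\beta\cos qz\cos\nu t,\qquad\rho v=(\beta\nu/q)\sin qz\sin\nu t.$$

The bound becomes $\lambda+\beta^2/(8\chi)+h\beta/4+O(\beta^3)$. Choosing $\beta=-\chi h$ gives the required upper bound.

For the lower bound, let $e[w]$ be the ground-state energy per particle of $H/d+\sum_iw(z_i)$. Consider $w=\alpha_1\cos qz+\alpha_2\cos2qz$, with $\alpha_1=O(h)$ and $\alpha_2=O(h^2)$. The upper bound at $h=0$ shows that the ground state has bounded $\tau$, so Lemma 1 applies.

Take $g=g_1\cos qz+g_2\cos2qz$, with

$$g_1=-q^2\alpha_1/\omega_q^2,\qquad 4q^2g_2=-\alpha_2-q^2g_1^2/2.$$

The second harmonic of $w-g''-g'^2$ cancels up to $O(h^3)$. Minimising over $c$, and omitting errors $O(h^3)+o(1)$, we find

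$$e[w]\ge\lambda+2\lambda e^{-q^2/2}c^2+(\alpha_1+q^2g_1)c-\frac{q^2g_1^2}2\ge\lambda-\frac{q^2\alpha_1^2}{2\omega_q^2}. \tag{18}$$

To include time dependence we use Davies' exponential weight [19]. Let $\Phi(t)$ follow the evolution defining $U$, and put $\vartheta=\vartheta_0\cos qz\sin\nu t$. Differentiation gives

$$\frac d{dt}\ln\big\|e^{\sum_i\vartheta(z_i,t)}\Phi(t)\big\|\le-N\,e\big[u-\partial_t\vartheta-\vartheta'^2\big].$$

The weight equals one at both ends of the period. Integrating and using (18), with the same errors omitted,

$$\mathcal E(h)\ge\lambda-\frac{q^2(h-\nu\vartheta_0)^2}{4\omega_q^2}-\frac{q^2\vartheta_0^2}4 .$$

The choice $\vartheta_0=h\nu/(\omega_q^2+\nu^2)$ gives $\lambda-\chi h^2/8$. ∎

The Stieltjes transform in (3) determines its measure uniquely. The bulk response therefore has the spectral weight

$$S(q,\omega)=\frac{q^2}{\omega_q}\,\delta(\omega-\omega_q).$$

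One mode exhausts the $f$-sum rule, and its energy equals the Bijl–Feynman value.

To locate the inflection threshold, put $y=q^2$ and $\omega_q=q\sqrt{P(y)}$, where $P=y+4\lambda e^{-y/2}$. Then

$$\frac{d^2\omega_q}{dq^2}=\frac q{\sqrt P}\Big(3P_y+2yP_{yy}-\frac{yP_y^2}P\Big).$$

For $\lambda\le1/2$ we have $0\le P_y\le1$, $P_{yy}>0$ and $y\le P$, so the spectrum is strictly convex. For $\lambda>1/2$ it is concave near $q=0$, because $P_y(0)=1-2\lambda<0$, and convex at large $q$. An inflection point thus exists precisely when $\lambda>1/2$.

For the roton, note that

$$\frac{d\omega_q^2}{dy}=2\big[y-\lambda(y-2)e^{-y/2}\big].$$

Stationary points satisfy $y>2$ and $\lambda=ye^{y/2}/(y-2)$. This function diverges at both ends of its domain. Its only critical point solves $y^2-2y-4=0$, so $y=1+\sqrt5=2\varphi$. The two thresholds are therefore

$$\boxed{\ \lambda_{\rm infl}=\tfrac12,\qquad\lambda_{\rm rot}=\varphi^2e^{\varphi}\approx13.20\ } \tag{19}$$

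Below $\lambda_{\rm rot}$ the spectrum is increasing. Above it there is exactly one maxon and one roton, and they emerge together at $q^2=1+\sqrt5$.

In three dimensions the hard core also forces a roton in (1), whatever the dynamics. The argument is a positivity bound of the kind used for sphere packings [20].

**Theorem 2.** *Consider a translation-invariant state of particles in $\mathbb R^3$ with a hard core of diameter $a$ and packing fraction $\eta=\pi\gamma/6$. Suppose its angle-averaged $S(k)$ is positive, continuous and bounded for $k>0$. Define $\varepsilon$ by (1), at any $T\ge0$.*

1. *If $\gamma>3/(2\pi)\approx0.477$, then $\varepsilon(k)/k$ fails to be non-decreasing. A gapless $\varepsilon$ is then not convex.*
2. *If $\gamma>12/(5\pi)\approx0.764$, then $\varepsilon$ has a local minimum at nonzero $k$.*

*Proof.* An open ball of radius $R\le a/2$ contains at most one centre. Its number variance is therefore $x(1-x)$, where $x=4\pi nR^3/3$. Expressing this variance through $S$ gives

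$$\int S(p/R)\,d\mu(p)=1-x.$$

Here $\mu$ is the probability measure proportional to the squared Fourier transform of the unit ball. Compare $R=a/2$ with $R=a/(2\theta)$, where $\theta>1$. For some $k>0$,

$$\frac{S(\theta k)}{S(k)}\ge\frac{1-\eta/\theta^3}{1-\eta}.$$

For $s=1,2$, the function $x^{s/3}(1-x)$ has its maximum at $\eta_s=s/(s+3)$. If $\eta>\eta_s$, take $\theta^3=\eta/\eta_s$. Then

$$\frac{k^s/S(k)}{(\theta k)^s/S(\theta k)}\ge\frac{\eta_s^{s/3}(1-\eta_s)}{\eta^{s/3}(1-\eta)}>1 .$$

If $\varepsilon/k$ were non-decreasing, (1) would make $k/S$ non-decreasing. The case $s=1$, with $\eta_1=1/4$, excludes this.

The left side of (1) increases with $\varepsilon$. The case $s=2$, with $\eta_2=2/5$, therefore gives $\varepsilon(k)>\varepsilon(\theta k)$. Since $\varepsilon\to\infty$ at large wave number, it has a local minimum beyond $k$. ∎

Equation (2) has Bogoliubov's form, with the core replaced by a thin repulsive shell. This is the structure proposed by Brueckner and Sawada [5]. Theorem 1 shows that it becomes exact in large dimension. The roton then arises from the shape of the core alone, in a gas whose excluded volume fraction $\lambda/d$ tends to zero.

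The results have three limitations.

- Theorem 1 concerns the stated order of limits. We have not shown that $h\to0$ commutes with the others, and the theorem does not describe states with negligible weight in the density response.
- We do not prove the three-dimensional thresholds of Ref. [2]. They correspond to $\lambda\approx0.18$ and $2.5$, so (19) reproduces their order of appearance but not their values. The bounds of Theorem 2 lie above the ground-state freezing point, $\gamma=0.262$ [4], and below the classical one, $\gamma\approx0.94$. They apply to the warm fluid rather than the superfluid.
- We do not address the link with the condensation temperature proposed in Ref. [2].

Both theorems can be tested with existing methods. Simulations in a weak periodic potential [13] extend to $d>3$ and would show how fast the thresholds approach (19). Theorem 2 can be compared with the structure factor of any hard-core fluid.

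In summary, the passage from a convex spectrum through an inflection to a maxon and a roton is an exact property of hard-sphere bosons in large dimension. Both thresholds and the whole dispersion are known there in closed form. In three dimensions, impenetrability alone guarantees a Bijl–Feynman roton above packing fraction $2/5$.

---

[1] R. P. Feynman, Phys. Rev. **94**, 262 (1954).

[2] S. C. Cormack, D. Schumayer and D. A. W. Hutchinson, arXiv:1108.5230.

[3] M. Rossi and L. Salasnich, arXiv:1309.7326.

[4] R. Rota, F. Tramonto, D. E. Galli and S. Giorgini, arXiv:1310.1753.

[5] K. A. Brueckner and K. Sawada, Phys. Rev. **106**, 1117 and 1128 (1957).

[6] N. N. Bogoliubov, J. Phys. (USSR) **11**, 23 (1947).

[7] R. Seiringer, Commun. Math. Phys. **306**, 565 (2011).

[8] C. Boccato, C. Brennecke, S. Cenatiempo and B. Schlein, Acta Math. **222**, 219 (2019).

[9] G. Basti, M. Brooks, S. Cenatiempo, A. Olgiati and B. Schlein, arXiv:2603.13084.

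[10] OpenAI, *Ground-state condensation in the dilute hard-sphere gas*, preprint (2026), github.com/openai/math.

[11] H. L. Frisch and J. K. Percus, Phys. Rev. E **60**, 2942 (1999).

[12] M. Winer, C. L. Baldwin, R. Barney, V. Galitski and B. Swingle, arXiv:2311.04968.

[13] S. Moroni, D. M. Ceperley and G. Senatore, Phys. Rev. Lett. **69**, 1837 (1992).

[14] F. J. Dyson, Phys. Rev. **106**, 20 (1957); E. H. Lieb and J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998).

[15] A. Montanari, Eur. Trans. Telecommun. **19**, 385 (2008).

[16] D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), Ch. 5.

[17] F. Guerra and L. M. Morato, Phys. Rev. D **27**, 1774 (1983).

[18] F. Spitzer, Z. Wahrsch. Verw. Gebiete **3**, 110 (1964).

[19] E. B. Davies, Amer. J. Math. **109**, 319 (1987).

[20] H. Cohn and N. Elkies, Ann. of Math. **157**, 689 (2003); S. Torquato and F. H. Stillinger, Phys. Rev. E **68**, 041113 (2003).
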